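\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\prk}{\operatorname{prk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of Vasil$'$ev's theorem on groups isospectral to simple classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finite simple classical group of large dimension in characteristic $p$, and let $G$ be a finite group with the same element orders as $L$. A.V.~Vasil$'$ev proved that $G$ has exactly one nonabelian composition factor, and that this factor is not of Lie type in a characteristic other than $p$. We give a short proof of this theorem with the original bounds on the dimension. It needs neither the nilpotency of the soluble radical of $G$, nor a description of the outer automorphisms that occur in $G$, nor a case-by-case comparison of prime graphs.
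\end{abstract}

\section*{Introduction}

We write $\omega(G)$ for the \emph{spectrum} of a finite group $G$, that is, the set of orders of its elements, and call two groups \emph{isospectral} when their spectra are equal. Spectrum and order together determine a finite simple group among all finite groups \cite{VGM2}. V.D.~Mazurov conjectured that the spectrum alone comes close to doing so: as a rule, a group isospectral to a nonabelian simple group $L$ should lie between $L$ and $\Aut L$. For classical groups, the decisive step was made by Vasil$'$ev \cite{V15}, to whom the three theorems below are due. Simple groups carry their one-letter names, with $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$.

\begin{theorem}\label{t:LU}
Let $L=L_n^\varepsilon(q)$ with $n\ge45$. Up to isomorphism, every finite group $G$ isospectral to $L$ satisfies $L\le G\le\Aut L$.
\end{theorem}

\begin{theorem}\label{t:SO}
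Let $L$ be $S_{2n}(q)$ or $O_{2n+1}(q)$ with $n\ge28$, or $O^+_{2n}(q)$ with $n\ge31$, or $O^-_{2n}(q)$ with $n\ge30$. A finite group isospectral to $L$ has exactly one nonabelian composition factor $S$. If $S\not\simeq L$, then either $L\in\{S_{2n}(q),O_{2n+1}(q)\}$ and $S\in\{O_{2n+1}(q),O_{2n}^-(q)\}$, or $L=O_{2n}^+(q)$, $n$ is even, and $S\in\{S_{2n-2}(q),O_{2n-1}(q)\}$.
\end{theorem}

Earlier work, recalled in the last section, reduces both statements to the main theorem of \cite{V15}.

\begin{theorem}\label{t:main}
Let $L$ be one of the groups in Theorems~\ref{t:LU} and~\ref{t:SO}, and let $p$ be its characteristic. A finite group $G$ with $\omega(G)=\omega(L)$ has exactly one nonabelian composition factor $S$, and $S$ is not a group of Lie type in a characteristic other than~$p$.
\end{theorem}

Grechkoseeva and Vasil$'$ev \cite{GV} later eliminated the cases $S\not\simeq L$ of Theorem~\ref{t:SO}, and Staroletov \cite{St} lowered the bounds on $n$. Grechkoseeva, Staroletov and Vasil$'$ev \cite{GSV} have recently finished the recognition problem for all finite simple groups; in large dimensions their solution rests on Theorem~\ref{t:main}. The aim of this paper is a simpler proof of that theorem. No result of \cite{V15}, and no result depending on it, is used.

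Suppose that $S$ is of Lie type in the wrong characteristic. The contradiction in \cite{V15} comes from primes $r,s$ such that $rs\in\omega(L)$ and $prs\notin\omega(L)$, although every maximal torus of $S$ of order divisible by $s$ has order divisible by $p$. There $s$ is chosen in $L$. Its position in $S$ is recovered by computing and matching sizes of cocliques, for each pair of types of $L$ and $S$ and for each residue of the ranks. This requires a long preliminary study of the primes that divide the index of $S$ in $G/K$, where $K$ is the soluble radical.

We change this plan in three ways.
\begin{itemize}
\item We choose $s$ in $S$, where the property of tori can be prescribed. Its position in $L$ is then almost irrelevant (Lemma~\ref{l:complement}), and nothing has to be matched.
\item We transfer element orders from $L$ to $S$ by means of prime powers that are too large to divide $|\Out S|$ (Lemma~\ref{l:transfer}). So we need not know which outer automorphisms occur.
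\item We bound the primitive divisors that might be hidden in $K$ by the arithmetic of $\omega(L)$ alone (Lemma~\ref{l:high}). This removes the nilpotency of $K$ and the Di Martino--Zalesskii theorem from the argument.
\end{itemize}
Characteristic $2$ needs no separate treatment.

Besides the form of the final contradiction, we keep several ideas of \cite{V15}: the passage to the centre of a Sylow subgroup in Lemma~\ref{l:fixed}, the use of two nonadjacent primes and of two successive centralizers in Proposition~\ref{p:p}, and the comparison of the two fields by counting primitive divisors in Lemma~\ref{l:fields}. The weight of a prime is the function $\varphi(r,L)$ of \cite{V15}, and the statements on adjacency in Sections~\ref{s:spectra} and~\ref{s:actions} are forms of the criterion of Vasil$'$ev and Vdovin \cite{VV1,VV2}.

\section{Preliminaries: primitive prime divisors}

Round and square brackets denote the greatest common divisor and the least common multiple. We write $\pi(a)$ for the set of prime divisors of an integer $a$, and $a_r$ for the highest power of a prime $r$ dividing $a$. Recall that if $r$ divides $a-1$, and $r$ or $k$ is odd, then
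\begin{equation}\label{e:lte}
(a^k-1)_r=k_r\,(a-1)_r.
\end{equation}
The following values of Euler's function are used without reference. We have $\varphi(i)<6$ only for $i\le6$ and $i=8,10,12$, and $\varphi(i)=6$ only for $i=7,9,14,18$. The numbers $i>22$ with $\varphi(i)<16$ are $24,26,28,30,36,42$.

For integers $a$ and $i$ with $|a|\ge2$ and $i\ge3$, let $R_i(a)$ be the set of primes modulo which $a$ has order $i$. Let $k_i(a)$ be the product of the numbers $(a^i-1)_r$ over $r\in R_i(a)$.

\begin{lemma}\label{l:k}
We have $k_i(a)\ge|a|^{5\varphi(i)/6}/14$. If $\lambda\in\{6,8\}$ and $\varphi(i)\ge\lambda$, then $k_i(a)\ge|a|^\lambda/14>|a|^{\lambda-4}$; in particular, $R_i(a)\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest prime divisor of $i$, and $\Phi_i$ the cyclotomic polynomial. It is classical that $k_i(a)\ge|\Phi_i(a)|/\ell$ and $|\Phi_i(a)|\ge|a|^{\varphi(i)}/2$ \cite[Theorems 3.3, 3.4, 3.6]{Her}. (Changing the sign of $a$ amounts to replacing $i$ by $i/2$, $i$ or $2i$, without changing $\ell$ and $\varphi(i)$.) Since $\ell-1$ divides $\varphi(i)$, we have $\ell\le\varphi(i)+1\le7\cdot2^{\varphi(i)/6}$. This gives the first assertion, and the second one for $\varphi(i)\ge10$. If $\varphi(i)\le8$, then $\ell\le7$.
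\end{proof}

\section{Preliminaries: prime graphs and spectra}\label{s:spectra}

Put $\pi(G)=\pi(|G|)$. Distinct primes $r,s\in\pi(G)$ are \emph{adjacent} in $G$ if $rs\in\omega(G)$. A \emph{coclique} is a set of pairwise nonadjacent primes in $\pi(G)$, and $t(G)$ is the largest size of a coclique.

\begin{lemma}[{\cite{V05}, \cite[Theorem 1]{VG}, \cite[Theorem 7.1]{VV1}}]\label{l:structure}
Let $L$ be a simple group of Lie type with $t(L)\ge4$, let $G$ be a finite group isospectral to $L$, and let $K$ be its soluble radical. Then $S\le\overline G=G/K\le\Aut S$ for a nonabelian simple group $S$. In a coclique of $G$ of size at least $3$, at most one prime divides $|K|\cdot|\overline G/S|$, so $t(S)\ge t(L)-1$. Some odd prime in $\pi(S)$ is nonadjacent to $2$ in $G$.
\end{lemma}

We say that $L_n^\varepsilon(q)$ has \emph{type $A$}, that $S_{2n}(q)$ and $O_{2n+1}(q)$ have \emph{type $B$}, and that $O_{2n}^\varepsilon(q)$ has \emph{type $D$}. For each of these groups $X$ we put $\prk X=n$ and say that $X$ is defined over the field of order $q$. For even $q$, the group $O_{2n+1}(q)$ is treated as symplectic.

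\begin{lemma}[{\cite[Tables 2--4]{VV2}}]\label{l:t}
Let $X$ be a simple group of Lie type. If $X$ is classical and $n=\prk X\ge13$, then $n/2\le t(X)\le(n+1)/2$ in type $A$, and $(3n-2)/4\le t(X)\le(3n+5)/4$ in types $B$ and $D$. In all other cases $t(X)\le12$.
\end{lemma}

In the rest of the section, $X$ is a simple classical group over the field of order $q$ and characteristic $p$, and $n=\prk X\ge13$.

\begin{lemma}[{\cite[Section 2]{GMPS}}]\label{l:meo}
Every element of $\Aut X$ has order at most $q^{n+1}$.
\end{lemma}

In type $A$, put $\hat q=\varepsilon q$ and $\delta=q-\varepsilon$. In the other types, put $\hat q=q$ and $\delta=2$. Note that $p\delta$ is always even. Put $N=n$ in type $B$, and $N=n-1$ otherwise. A positive integer is \emph{generic} if it is coprime to $p(q^2-1)$.

A \emph{term of degree $l$} is a number $q^l-\sigma$ with $l\ge1$, where the \emph{sign} $\sigma$ is $\varepsilon^l$ in type $A$ and is either of $\pm1$ otherwise. A \emph{torus sequence} is a sequence of terms of total degree $n$, subject in type $D$ to the condition that the product of the signs is $\varepsilon$. We need the following part of the description of spectra in \cite{BG,B1,B2} (with the corrections in \cite[Lemma 2.3]{G16}).

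\begin{lemma}\label{l:spectrum}
\emph{(i)} Every number in $\omega(X)$ coprime to $p$ divides the least common multiple of a torus sequence.

\emph{(ii)} The least common multiple of a torus sequence lies in $\omega(X)$ if the sequence has at least three terms, or if it has two terms and $X$ has type $B$. In any case, its divisors coprime to $\delta$ lie in $\omega(X)$.

\emph{(iii)} For generic $b$, we have $pb\in\omega(X)$ if and only if $b$ divides the least common multiple of some terms of total degree less than $N$.
\end{lemma}

For $j\ge1$ we single out a term $T_j$ of degree $d(j)$. If $X$ has type $A$ or $j$ is odd, then $T_j=|\hat q^{\,j}-1|$ and $d(j)=j$. Otherwise, $T_j=q^{j/2}+1$ and $d(j)=j/2$. Write $i\preceq j$ if $j/i$ is an integer, required to be odd in types $B$ and $D$. If $i\preceq j$, then $d(j)/d(i)=j/i$.

The \emph{index} $e(a)$ of an odd prime power $a$ coprime to $p$ is the order of $\hat q$ modulo $a$. Thus
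\[
a\text{ divides }T_j\iff e(a)\preceq j.
\]
The \emph{weight} $w(b)$ of an odd number $b$ coprime to $p$ is the least total degree of a family of terms whose least common multiple is divisible by $b$. The terms $T_j$ suffice here, since in types $B$ and $D$ we may replace $q^{2l}-1$ by $q^l-1$ and $q^l+1$. For a prime $r$ we have $w(r)=d(e(r))$, and the degree of every term divisible by $r$ is a multiple of $w(r)$. Generic primes are those of index at least $3$. Lemma~\ref{l:spectrum}(iii) now reads
\begin{equation}\label{e:char}
pb\in\omega(X)\iff w(b)<N\qquad(b\text{ generic}).
\end{equation}

\begin{lemma}\label{l:weights}
Let a number $b$, a prime power $a$, and distinct primes $r,s$ all be coprime to $p\delta$.

\emph{(i)} If $b\in\omega(X)$, then $w(b)\le n$. The converse holds unless $X$ has type $D$ and $w(b)=n$.

\emph{(ii)} Let $r$ divide $b$ and $e(a)\preceq e(r)$. Then $w([a,b])=w(b)$, and $b\in\omega(X)$ implies $[a,b]\in\omega(X)$.

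\emph{(iii)} If $e(r)$ and $e(s)$ are incomparable under $\preceq$, then $w(rs)=w(r)+w(s)$.

\emph{(iv)} If $w(r)\le n/2$ and $w(s)\le n/2$, then $rs\in\omega(X)$.
\end{lemma}

\begin{proof}
A family of terms of total degree less than $n$ extends to a torus sequence, so (i) follows from Lemma~\ref{l:spectrum}. In (ii), every term divisible by $r$ is divisible by $a$. In (iii), no $T_j$ of degree less than $2\max\{w(r),w(s)\}$ is divisible by $rs$. Part (iv) follows from (i), unless $X$ has type $D$, $n/2$ is odd, and the two indices are $n/2$ and $n$. In that case one of $(q^n-1)$ and $(q^{n/2}-1,\,q^{n/2}+1)$ is a torus sequence.
\end{proof}

An index $j$ is \emph{large} if $n/2<d(j)\le n$, where for $d(j)=n$ in type $D$ we also require $T_j=q^n-\varepsilon$. There are at least $n/2$ large indices in type $A$, and at least $(3n-6)/4$ in the other types. If $j$ is large, or if $j\ge3$ and $d(j)<n$, then $k_j(\hat q)\in\omega(X)$. Primes with distinct large indices are nonadjacent by Lemma~\ref{l:weights}(i),(iii). We say that a large index $j$ \emph{avoids} a prime $r$ if $j\ne e(r)$ and $rs\notin\omega(X)$ for all $s\in R_j(\hat q)$.

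\begin{lemma}\label{l:avoid}
Let $r$ be a prime coprime to $p\delta$.

\emph{(i)} If $w(r)\ge k$, where $2\le k\le n/2$, then at least $k-1$ large indices $j$ with $d(j)>n-k$ avoid $r$. For $k=4$ in types $B$ and $D$, at least four do.

\emph{(ii)} If $r$ is generic, then at least two large indices avoid $r$.
\end{lemma}

\begin{proof}
(i) There are $k$ large indices with $d(j)>n-k$ in type $A$, and at least $k+\lfloor k/2\rfloor-1$ in the other types. At most one of them satisfies $e(r)\preceq j$. The others avoid $r$. This is trivial if $r\notin\pi(X)$, and otherwise they are incomparable with $e(r)$ and Lemma~\ref{l:weights}(i),(iii) applies.

(ii) By (i), we may assume that $w(r)=2$, so $e(r)=4$ and the type is $B$ or $D$. Every large index with $d(j)$ odd and $d(j)\ge n-1$ avoids $r$. There are two such indices, except in type $D$ with $n$ odd, where there is one. In that case the index with $T_j=q^{n-2}-\varepsilon$ also avoids $r$, because $(q^{n-2}-\varepsilon,\,q^2+1)$ is not a torus sequence.
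\end{proof}

\section{Preliminaries: fixed points}\label{s:actions}

In this section $X$ is a simple classical group over the field of order $u$ and characteristic $v$, and $m=\prk X\ge13$.

Let $s\in\pi(X)$ be generic. The natural module is an orthogonal sum (for linear groups, a direct sum) of subspaces $U$ and $U'$, where $\dim U=w(s)$ in type $A$, $\dim U=2w(s)$ otherwise, and the isometry group of $U$ has a cyclic maximal torus of order $T_{e(s)}$. In the orthogonal case, the sign of $U$ is that of $T_{e(s)}$. An element of order $s$ of this torus, acting trivially on $U'$, gives an element of $X$, which we call \emph{standard}. It centralizes the image in $X$ of the group $SL$, $SU$, $Sp$ or $\Omega$ of $U'$.

\begin{lemma}\label{l:four}
A coclique of $X$ that contains a prime divisor of $v(u^2-1)$ has size at most~$4$.
\end{lemma}

\begin{proof}
The prime divisors of $v(u^2-1)$ are those of $|L_2(u)|$. They are pairwise adjacent, since $X$ has two commuting subgroups with a section $L_2(u)$. A standard element of order $s$ with $w(s)\le m-2$ also centralizes such a subgroup. So the other members of the coclique are generic primes of weight $m-1$ or $m$. They have distinct indices by Lemma~\ref{l:weights}(ii), and at most three indices are available.
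\end{proof}

Define the \emph{exceptional index} of $X$ to be $m$ for $L_m(u)$, the odd one of $m-1$ and $m$ for $U_m(u)$, $2m-2$ for $O_{2m}^+(u)$, and $2m$ for the remaining groups.

\begin{lemma}\label{l:parabolic}
Let $x\in X$ be a standard element of order $s$, where $e(s)$ is not exceptional. Then $x$ normalizes but does not centralize some $v$-subgroup $Q$ of $X$. If $v=2$ and $s$ is a Fermat prime, then $Q$ can be chosen abelian.
\end{lemma}

\begin{proof}
If $X$ is linear, then $U$ is a proper subspace. If $X$ is unitary and $e(s)$ is even, or $X$ has type $B$ or $D$ and $e(s)$ is odd, then $U$ is a sum of two $x$-invariant totally singular subspaces. In all other cases $U'$ contains a nonzero singular vector. Thus $x$ lies in a maximal parabolic subgroup. Its unipotent radical $Q$ contains its own centralizer \cite[Theorem 2.6.5]{GLS}, so $[Q,x]\ne1$.

Let $v=2$ and let $s$ be a Fermat prime. Then $e(s)$ is a power of $2$, and $e(s)\ge4$. In the linear case $Q$ is abelian. In types $B$ and $D$, the parabolic subgroup above is the stabilizer of a singular point, and its radical is abelian because $v=2$. In the unitary case, $x$ stabilizes a totally singular subspace $W\le U$ and moves a point of $W$, since $s$ does not divide $u^2-1$. Here we take instead the abelian group generated by the unitary transvections with centres in $W$.
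\end{proof}

The next statement is the coprime Hall--Higman theorem; see \cite{Sh} or \cite[(36.2)]{As}.

\begin{lemma}\label{l:HH}
Let $r,s,v$ be distinct primes with $s$ odd. Let an element $g$ of order $s$ act nontrivially on a finite $v$-group $P$, which is assumed abelian if $v=2$ and $s$ is a Fermat prime. If $P\rtimes\langle g\rangle$ acts faithfully on a finite elementary abelian $r$-group $V$, then $C_V(g)\ne1$.
\end{lemma}

\begin{lemma}\label{l:fixed}
Let $R$ be a soluble normal subgroup of a finite group $H$ with $H/R=X$. Let $g\in H$ have prime order $s\notin\pi(R)$ and map to a standard element of $X$, where $e(s)$ is not exceptional. If $v=2$ and $s$ is a Fermat prime, assume also that some odd prime in $\pi(X)$ is nonadjacent to $2$ in $H$. Then every $r\in\pi(R)\setminus\{v\}$ divides $|C_R(g)|$.
\end{lemma}

\begin{proof}
Let $V$ be a chief factor of $H$ within $R$ that is an $r$-group. By coprime action, it suffices to show that $C_V(g)\ne1$. Put $C=C_H(V)$. If $CR=H$, then the normal subgroup $C\cap R\langle g\rangle$ of $R\langle g\rangle$ has order divisible by $s$, and so contains $g$. We may therefore assume that $C\le R$, and work in the group $H/C$, which is faithful on $V$. It remains to find a subgroup $P$ as in Lemma~\ref{l:HH}.

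Take $Q$ from Lemma~\ref{l:parabolic}. A $g$-invariant Sylow $v$-subgroup of the preimage of $Q$ in $H/C$ will do, unless $v=2$, $s$ is a Fermat prime, and $|R/C|$ is even. In that case let $P$ be the centre of a $g$-invariant Sylow $2$-subgroup of $R/C$. By the Frattini argument, $N_{H/C}(P)$ maps onto $X$. Its normal subgroup $C_{H/C}(P)$ does not, by the assumption on the prime $2$, and hence has trivial image in $X$. Thus $g$ acts nontrivially on $P$.
\end{proof}

\section{Proof: regular primes}\label{s:regular}

We begin the proof of Theorem~\ref{t:main}. Put $t=t(L)$. Then $t\ge22$: this follows from Lemma~\ref{l:t}, except for type $B$ with $n=28$, where the $22$ indices $j$ with $14\le d(j)\le28$ give a coclique. Lemma~\ref{l:structure} provides $K$, $\overline G$ and $S$, and proves the first assertion of the theorem. Let $H$ be the preimage of $S$ in $G$. Note that $\omega(S)\subseteq\omega(L)$, and that $H$ satisfies the assumption on the prime $2$ in Lemma~\ref{l:fixed}.

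Until the end of Section~\ref{s:end}, we suppose that $S$ is a group of Lie type over the field of order $u=v^f$, where $v$ is a prime other than $p$. As $t(S)\ge t-1\ge21$, Lemma~\ref{l:t} shows that $S$ is classical and that $m=\prk S$ satisfies
\begin{equation}\label{e:m}
\begin{aligned}
&m\ge41,\quad n\le2t\le m+3&&\text{if $S$ has type $A$},\\
&m\ge27,\quad n\le2t\le(3m+9)/2&&\text{otherwise}.
\end{aligned}
\end{equation}
Subscripts $L$ and $S$ indicate the group to which the notation of Section~\ref{s:spectra} refers. The symbols $\hat q$ and $N$ always refer to $L$, and $\hat u$ refers to $S$.

A torus sequence of $S$ with degrees $m-2,1,1$ gives an element of order at least $u^{m-3}$. So $u^{m-3}\le q^{n+1}$ by Lemma~\ref{l:meo}. Since $n+1\le2(m-3)$ by \eqref{e:m}, we obtain
\begin{equation}\label{e:f}
f<u\le q^2.
\end{equation}

For a prime $r$ generic for $L$, let $r^*$ be the $r$-part of $k_{e_L(r)}(\hat q)$. Thus $e_L(r^*)=e_L(r)$. We call $r\in\pi(L)$ \emph{regular} if it is generic for both $L$ and $S$, does not divide $|K|$, and satisfies $r^*>f_r$.

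\begin{lemma}\label{l:transfer}
A product of distinct regular primes lies in $\omega(L)$ if and only if it lies in $\omega(S)$.
\end{lemma}

\begin{proof}
Let $b\in\omega(L)$ be such a product. By Lemma~\ref{l:weights}(ii), the number $\prod_{r\mid b}r^*$ lies in $\omega(L)$. Being coprime to $|K|$, it is the order of some $g\in\overline G$. For a prime $r$ generic for $S$, we have $|\Out S|_r=f_r$. Hence $g^{|\Out S|}$ is an element of $S$ of order divisible by $b$. The converse is clear.
\end{proof}

\begin{prop}\label{p:regular}
\emph{(i)} Every prime divisor of $|K|$ divides $pv(q^2-1)$. If $L$ has type $A$, then $p$ does not divide $|K|$.

\emph{(ii)} If $\varphi(i)\ge6$ and $d_L(i)<n$, then $R_i(\hat q)$ contains a regular prime.
\end{prop}

\begin{proof}
First, a prime $r\in\pi(L)$ with $w_L(r)\ge7$ is generic for $S$. Indeed, by Lemma~\ref{l:avoid}(i) it lies in a coclique of $L$ of size $7$, and at least five of the other members lie in $\pi(S)$. By Lemma~\ref{l:four}, $r$ does not divide $v(u^2-1)$.

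(i) Let $r\in\pi(K)$ violate the assertion, so that $r\ne v$. By Lemma~\ref{l:avoid}(ii), or by \eqref{e:char} if $r=p$, there is a coclique $\{r,s,s'\}$ of $L$ in which $s$ and $s'$ have large indices. By Lemma~\ref{l:structure} and the first paragraph, $s$ and $s'$ lie in $\pi(S)\setminus\pi(K)$ and are generic for $S$. They are nonadjacent, so $e_S(s)\ne e_S(s')$, and we may assume that $e_S(s)$ is not exceptional. Lift a standard element of order $s$ to an element of the same order in $H$. Lemma~\ref{l:fixed} gives $rs\in\omega(G)$, a contradiction.

(ii) Here $d_L(i)\ge7$, so the primes in $R_i(\hat q)$ are generic for $S$, and by (i) they do not divide $|K|$. By Lemma~\ref{l:k} and \eqref{e:f}, we have $k_i(\hat q)>q^2>f$. Hence $r^*>f_r$ for one of these primes.
\end{proof}

The condition $\varphi(i)\ge6$ holds whenever $d_L(i)\ge13$, and in types $B$ and $D$ whenever $d_L(i)\ge7$.

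\section{Proof: restrictions on the characteristic of $L$}\label{s:p}

\begin{prop}\label{p:p}
The prime $p$ divides neither $\delta_S$ nor $|K|$. In particular, $p$ is odd.
\end{prop}

The proof uses four regular primes, supplied by Proposition~\ref{p:regular}(ii). Let $a$ be the least odd integer greater than $n/2$. Choose $r_1,r_2,s_1,s_2$ with
\begin{gather*}
e_L(r_1)=a,\qquad
e_L(r_2)=\begin{cases}a+1&\text{if $L$ has type $A$},\\2a&\text{otherwise},\end{cases}\\
w_L(s_1)=N-a,\qquad w_L(s_2)=N-a-1.
\end{gather*}
All four weights lie between $n/2-4$ and $n/2+3$, so their ratios are less than $2$, and the four indices are pairwise incomparable. Hence $w_L(s_1r_k)=N$, except that $w_L(s_1r_2)=n$ in type $A$. Moreover, the only term of degree at most $n$ divisible by $r_k$ is coprime to $s_1s_2$, and so $w_L(s_1s_2r_k)>n$. By Lemma~\ref{l:weights} and \eqref{e:char}, for $i,k\in\{1,2\}$ we have
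\begin{equation}\label{e:config}
s_ir_k\in\omega(L),\qquad r_1r_2\notin\omega(L),\qquad s_1s_2r_k\notin\omega(L),\qquad ps_1r_k\notin\omega(L).
\end{equation}
By Lemma~\ref{l:transfer}, the same relations hold in $S$. In particular, $e_S(r_1)\ne e_S(r_2)$.

\begin{lemma}\label{l:config}
We have $w_S(s_i)<m/2$ for $i=1,2$. For $k=1,2$, the group $S$ has a torus sequence that begins with $T_{e_S(s_1)},T_{e_S(r_k)}$. If $S$ has type $A$ or $D$, then one of these two sequences has at least three terms.
\end{lemma}

\begin{proof}
All indices and weights here refer to $S$. We apply Lemma~\ref{l:weights}(ii). If $e(s_i)\preceq e(r_k)$, then $s_{3-i}r_k\in\omega(S)$ gives $s_1s_2r_k\in\omega(S)$. If $e(r_k)\preceq e(s_i)$, then $s_ir_{3-k}\in\omega(S)$ gives $r_1r_2\in\omega(S)$. So these indices are incomparable, and $w(s_i)+w(r_k)\le m$. By Lemma~\ref{l:weights}(iv), one of $r_1,r_2$ has weight greater than $m/2$. Hence $w(s_i)<m/2$.

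If $w(s_1)+w(r_k)<m$, we obtain the required sequence by adding a third term. Let the sum equal $m$, and take a torus sequence whose least common multiple is divisible by $s_1r_k$. As $w(r_k)>m/2$, the term divisible by $r_k$ is $T_{e(r_k)}$. It is coprime to $s_1$, so the rest of the sequence is the single term $T_{e(s_1)}$. Finally, in types $A$ and $D$ a torus sequence with two terms is determined by its first term, whereas $e(r_1)\ne e(r_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:p}]
If $p$ divides $\delta_S$, then it divides every term for $S$, because $p\ne v$. Lemmas~\ref{l:config} and~\ref{l:spectrum}(ii) then give $ps_1r_k\in\omega(S)$ for some $k$, contrary to \eqref{e:config}. Since $v\delta_S$ is even, it follows that $p$ is odd.

Suppose that $p$ divides $|K|$. By Proposition~\ref{p:regular}(i), $L$ is not of type $A$. So the odd number $a$ divides $r_1-1$ and $r_2-1$, and neither $r_1$ nor $r_2$ is a Fermat prime. Let $x\in S$ be a standard element of order $s_1$, and let $g\in H$ be a preimage of the same order. Since $w_S(s_1)<m/2$, Lemma~\ref{l:fixed} applies and shows that $p$ divides $|C_K(g)|$.

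The subspace $U'$ attached to $x$ gives a quasisimple subgroup $Y$ of $C_S(x)$. Its simple quotient $X$ is classical, with $\prk X=m-w_S(s_1)\ge14$. Deleting the first terms of the sequences in Lemma~\ref{l:config} leaves torus sequences of $X$. Thus $r_1,r_2\in\pi(X)$, and one of them, say $r_k$, has a nonexceptional index for $X$.

By coprime action, $C_H(g)$ maps onto $C_S(x)$. Let $H_1$ and $R_1$ be the preimages of $Y$ and $Z(Y)$ in $C_H(g)$. The group $R_1$ is soluble, and its order is divisible by $p$ but not by $r_k$. Lemma~\ref{l:fixed}, applied to $H_1$, gives an element of order $pr_k$ in $C_H(g)$. Hence $ps_1r_k\in\omega(G)$, contrary to \eqref{e:config}.
\end{proof}

\section{Proof: primitive divisors for $S$}\label{s:S}

So far regular primes have been found with a prescribed index for $L$. We now prescribe the index for $S$. Put $\lambda=8$ if $S$ has type $A$, and $\lambda=6$ otherwise. Call $j$ \emph{high} if either $j$ is large for $S$, or
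\[
m/2-6<d_S(j)\le m/2,\quad\text{and $j\ne18$ if $S$ has type $A$}.
\]
By \eqref{e:m}, we have $\varphi(j)\ge\lambda$ for high $j$, and $\varphi(j)\ge8$ for large $j$. Also $k_j(\hat u)\in\omega(S)\subseteq\omega(L)$ for high $j$.

\begin{prop}\label{p:high}
Let $j$ be high and $j\ne e_S(p)$. Every divisor $c$ of $k_j(\hat u)$ with $c\ge u^\lambda/14$ has a regular prime divisor. In particular, $R_j(\hat u)$ contains a regular prime.
\end{prop}

This is an immediate consequence of Lemma~\ref{l:k} and the next two lemmas.

\begin{lemma}\label{l:high}
Let $j$ be high.

\emph{(i)} Every $s\in R_j(\hat u)$ that is generic for $L$ is regular.

\emph{(ii)} If $c>1$ divides $k_j(\hat u)$ and $\pi(c)\subseteq\pi(q^2-1)$, then $c$ divides $(q^2-1)^2$ and $c<q^3/14$.
\end{lemma}

\begin{proof}
Put $j'=j$ if $S$ has type $A$, and $j'=2d_S(j)$ otherwise. All primes in $R_j(\hat u)$ are congruent to $1$ modulo $j'$. In type $A$ we have $3j'>3m/2-18>m+2$, and in the other types $3j'>3m-36\ge(3m+9)/2$. So $3j'\ge2t\ge n$ by \eqref{e:m}. Hence any primes $s,s'\in R_j(\hat u)$ satisfy
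\begin{equation}\label{e:big}
s\ge2t/3+1,\qquad ss'>n,\qquad\text{and}\quad s+s'>n\ \text{ if }s\ne s'.
\end{equation}

(i) The prime $s$ is generic for $S$, and it does not divide $|K|$ by Proposition~\ref{p:regular}(i). If $L$ has type $A$, then $w_L(s)\ge3$ and $n\le2t$. Otherwise, $w_L(s)\ge2$ and $n\le(4t+2)/3$. In both cases $s\,w_L(s)>n$. By \eqref{e:lte}, the $s$-part of a term for $L$ of degree at most $n$ is then at most $s^*$. Therefore
\[
s^*\ge(k_j(\hat u))_s=(v^{2jf}-1)_s\ge sf_s.
\]
The last inequality follows from \eqref{e:lte}, since $s$ divides $v^{2jf/f_s}-1$ by Fermat's little theorem.

(ii) By Lemma~\ref{l:spectrum}(i) and \eqref{e:lte}, the number $c$ divides $(q^2-1)[n_1,\dots,n_k]$ for some partition $n=n_1+\dots+n_k$. By \eqref{e:big}, the quotient $c/(c,q^2-1)$ is either $1$ or a prime. This proves the first assertion. Both $c$ and $q$ are odd, so $(c,q^2-1)\le(q^2-1)/8$, and every prime divisor of $c$ is at most $(q+1)/2$. In particular, $q>7$ by \eqref{e:big}. Hence $c\le(q+1)(q^2-1)/16<q^3/14$.
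\end{proof}

\begin{lemma}\label{l:fields}
We have $q^3\le u^\lambda$.
\end{lemma}

\begin{proof}
Write $q=u^x$ with $x$ real. We may assume that $x>2$, and so $q\ge5$.

Let $h$ be the number of large indices $j$ of $S$ with $R_j(\hat u)\subseteq\pi(q^2-1)$. The corresponding numbers $k_j(\hat u)$ are pairwise coprime divisors of $(q^2-1)^2$, and each exceeds $u^4$ by Lemma~\ref{l:k}. So $h\le x$. For each of the other large indices, except possibly $e_S(p)$, Lemma~\ref{l:high}(i) gives a regular prime. These primes form a coclique of $L$ by Lemma~\ref{l:transfer}. Thus $S$ has at most $t+1+x$ large indices, whence
\begin{equation}\label{e:upper}
m+1\le\begin{cases}2t+3+2x&\text{if $S$ has type $A$},\\(4t+13+4x)/3&\text{otherwise}.\end{cases}
\end{equation}

For each of the two odd numbers $k$ with $n-4\le k\le n-1$, consider the largest divisor of $\hat q^{\,k}-1$ coprime to $\hat q-1$. These two divisors are generic for $L$ and coprime to each other. Choose $k$ so that the corresponding divisor $b$ is coprime to $v$. Then $b\in\omega(L)$, and $b$ is coprime to $|K|$ by Proposition~\ref{p:regular}(i). So $b\in\omega(\Aut S)$, and $b\le u^{m+1}$ by Lemma~\ref{l:meo}. On the other hand, $k\ge25$ implies $2k\le5^{(k-13)/4}$, and \eqref{e:lte} gives
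\[
b\ge\frac{|\hat q^{\,k}-1|}{k\,|\hat q-1|}\ge\frac{q^{k-1}}{2k}\ge q^{(3k+9)/4}\ge q^{(3n-3)/4}\ge q^{t-2}.
\]
Hence $(t-2)x\le m+1$. Combine this with \eqref{e:upper} and $t\ge22$. If $S$ has type $A$, we get $x\le(2t+3)/(t-4)<8/3$. Otherwise, we get $x\le(4t+13)/(3t-10)<2$. In both cases $3x\le\lambda$.
\end{proof}

\section{Proof: the final contradiction}\label{s:end}

\begin{lemma}\label{l:wp}
We have $w_S(p)\le4$, and $w_S(p)\le3$ if $S$ is not of type $A$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{l:avoid}(i), four large indices $j$ of $S$ avoid $p$, where $j\ge37$ in type $A$ and $d_S(j)\ge24$ in the other types. For each of them we find a regular prime $s\in R_j(\hat u)$ with $ps\notin\omega(L)$. By Lemma~\ref{l:transfer}, these primes and $p$ form a coclique of $L$ of size $5$, which contradicts Lemma~\ref{l:four}.

If $p$ does not divide $f$, let $s$ be any regular prime in $R_j(\hat u)$. If $p$ divides $f$, write $u=u_0^p$, and let $S_0$ be the group of the same series and rank as $S$ over the field of order $u_0$. Since $p$ is odd, $\hat u=\hat u_0^{\,p}$, and so $c=k_{jp}(\hat u_0)$ divides $k_j(\hat u)$. Either $\varphi(j)\ge16$ or $j=42$. From $\varphi(jp)\ge\varphi(j)(p-1)$ and $\varphi(126)=36$ we get $\varphi(jp)\ge48p/5$. Thus $c\ge u^8/14$ by Lemma~\ref{l:k}, and Proposition~\ref{p:high} gives a regular prime $s$ dividing $c$. Its weight for $S_0$ is $p\,d_S(j)>m$, so $s\notin\pi(S_0)$.

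Suppose that $ps\in\omega(L)$. Then $ps^*\in\omega(L)$ by \eqref{e:char} and Lemma~\ref{l:weights}(ii), and $ps^*\in\omega(\overline G)$ by Proposition~\ref{p:p}. Since $s^*>|\Out S|_s$, some $z\in\overline G$ of order $p$ centralizes an element of order $s$ of $S$. We have $z\notin S$, because $j$ avoids $p$. As $p$ is odd and coprime to $\delta_S$, it follows that $p$ divides $f$ and that $z$ is not an inner-diagonal automorphism. By \cite[Proposition 4.9.1]{GLS}, $z$ is conjugate to a field automorphism and $\pi(C_S(z))=\pi(S_0)$. This contradicts the choice of $s$.
\end{proof}

The next lemma is the property that distinguishes $p$ from the other primes.

\begin{lemma}\label{l:complement}
Let $s$ be a prime generic for $L$ with $w_L(s)\le n/2+4$. There is a product $b$ of one or two distinct regular primes other than $s$ such that $sb\in\omega(L)$ and $psb\notin\omega(L)$.
\end{lemma}

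\begin{proof}
All indices and weights here refer to $L$. By Lemma~\ref{l:weights}(i) and \eqref{e:char}, it suffices to achieve $w(sb)=N$, or $w(sb)=n$ in type $A$. Put $l=w(s)$ and $c=N-l$. The bounds on $n$ give $l<2N/3$. So $c>l/2$ and $c>9$, and $c>14$ in type $A$. Proposition~\ref{p:regular}(ii) therefore supplies all the regular primes named below.

If $l$ does not divide $c$, then neither of $l,c$ divides the other. By Lemma~\ref{l:weights}(iii), we may take for $b$ a prime of weight $c$. If $l$ divides $c$ and $L$ has type $A$, then a prime of weight $c+1$ serves for the same reason.

Now let $l$ divide $c$, so that $c\ge N/2\ge14$, and let $L$ have type $B$ or $D$. No $T_j$ is divisible by two primes whose indices have different $2$-parts, so the weights of such primes add up. If $l$ is odd, some index $i$ with $d(i)=c$ has a $2$-part different from that of $e(s)$, and we take a prime of index $i$. If $l$ is even, then $c$ is even and $4$ divides $e(s)$. We then take the product of two primes of indices $7$ and $2(c-7)$.
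\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The interval $(m/2-6,m/2]$ contains six consecutive integers. By Lemma~\ref{l:wp}, one of them is a multiple of $w_S(p)$ other than $18$ if $S$ has type $A$, and one of them is an odd multiple of $w_S(p)$ otherwise. So there is a high index $j\ne e_S(p)$ with
\[
e_S(p)\preceq j\quad\text{and}\quad d_S(j)\le m/2.
\]
Proposition~\ref{p:high} gives a regular prime $s\in R_j(\hat u)$.

We claim that $w_L(s)\le n/2+4$. We may assume that $w_L(s)>n/2$, so $s$ differs from the primes $s_1,s_2$ of Section~\ref{s:p}. By Lemmas~\ref{l:config} and~\ref{l:weights}(iv), $s$ is adjacent to both of them in $S$, and hence in $L$. The weights $w_L(s_1)$ and $w_L(s_2)$ are consecutive integers with product greater than $n$. So one of them, say $w_L(s_i)$, does not divide $w_L(s)$. By Lemma~\ref{l:weights}(i),(iii), we have $w_L(s)\le n-w_L(s_i)\le n/2+4$, as claimed.

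Take $b$ from Lemma~\ref{l:complement}. Then $sb\in\omega(S)$ by Lemma~\ref{l:transfer}. Since $p$ is coprime to $v\delta_S$ and $e_S(p)\preceq e_S(s)$, Lemma~\ref{l:weights}(ii) gives $psb\in\omega(S)\subseteq\omega(L)$. This contradicts the choice of $b$.
\end{proof}

\section{Proof of Theorems~\ref{t:LU} and~\ref{t:SO}}

This deduction is the same as in \cite{V15}. Let $L$, $G$ and $S$ be as in Theorem~\ref{t:main}. By \cite{VGM1,VGS}, either $S\simeq L$, or $(L,S)$ is one of the pairs listed in Theorem~\ref{t:SO}, or $S$ is of Lie type in a characteristic other than $p$. Theorem~\ref{t:main} excludes the last possibility, and Theorem~\ref{t:SO} follows.

If $L$ is linear or unitary, we obtain $L\le G/K\le\Aut L$, and the preimage of $L$ in $G$ is isospectral to $L$. By \cite{Z,G11}, for the dimensions in question, a finite group that maps onto $L$ with nontrivial kernel has an element order outside $\omega(L)$. Hence $K=1$, which proves Theorem~\ref{t:LU}.

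\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{B1} A.A. Buturlakin, Spectra of finite linear and unitary groups, Algebra Logic 47 (2008), 91--99.

\bibitem{B2} A.A. Buturlakin, Spectra of finite symplectic and orthogonal groups, Siberian Adv. Math. 21 (2011), 176--210.

\bibitem{BG} A.A. Buturlakin, M.A. Grechkoseeva, The cyclic structure of maximal tori of the finite classical groups, Algebra Logic 46 (2007), 73--89.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{G11} M.A. Grechkoseeva, On element orders in covers of finite simple classical groups, J. Algebra 339 (2011), 304--319.

\bibitem{G16} M.A. Grechkoseeva, On spectra of almost simple groups with symplectic or orthogonal socle, Siberian Math. J. 57 (2016), 582--588.

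\bibitem{GSV} M.A. Grechkoseeva, A.M. Staroletov, A.V. Vasil$'$ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754 (2026).

\bibitem{GV} M.A. Grechkoseeva, A.V. Vasil$'$ev, On the structure of finite groups isospectral to finite simple groups, J. Group Theory 18 (2015), 741--759.

\bibitem{GMPS} S. Guest, J. Morris, C.E. Praeger, P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, Trans. Amer. Math. Soc. 367 (2015), 7665--7694.

\bibitem{Her} C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, Geom. Dedicata 2 (1974), 425--460.

\bibitem{Sh} E. Shult, On groups admitting fixed point free abelian operator groups, Illinois J. Math. 9 (1965), 701--720.

\bibitem{St} A.M. Staroletov, On almost recognizability by spectrum of simple classical groups, Int. J. Group Theory 6 (2017), no.~4, 7--33.

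\bibitem{V05} A.V. Vasil$'$ev, On connection between the structure of a finite group and the properties of its prime graph, Siberian Math. J. 46 (2005), 396--404.

\bibitem{V15} A.V. Vasil$'$ev, On finite groups isospectral to simple classical groups, J. Algebra 423 (2015), 318--374; arXiv:1405.4374.

\bibitem{VG} A.V. Vasil$'$ev, I.B. Gorshkov, On recognition of finite simple groups with connected prime graph, Siberian Math. J. 50 (2009), 233--238.

\bibitem{VGM1} A.V. Vasil$'$ev, M.A. Grechkoseeva, V.D. Mazurov, On finite groups isospectral to simple symplectic and orthogonal groups, Siberian Math. J. 50 (2009), 965--981.

\bibitem{VGM2} A.V. Vasil$'$ev, M.A. Grechkoseeva, V.D. Mazurov, Characterization of the finite simple groups by spectrum and order, Algebra Logic 48 (2009), 385--409.

\bibitem{VGS} A.V. Vasil$'$ev, M.A. Grechkoseeva, A.M. Staroletov, On finite groups isospectral to simple linear and unitary groups, Siberian Math. J. 52 (2011), 30--40.

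\bibitem{VV1} A.V. Vasil$'$ev, E.P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, Algebra Logic 44 (2005), 381--406.

\bibitem{VV2} A.V. Vasil$'$ev, E.P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, Algebra Logic 50 (2011), 291--322.

\bibitem{Z} A.V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, Siberian Math. J. 49 (2008), 246--256.

\end{thebibliography}

\end{document}
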